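\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=71pt]{geometry}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Open problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}

\title{Free flights in the hard ball gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
For $N$ hard balls of diameter $\sigma$ in a periodic unit box, the probability of no collision up to time $t$ decays as a power of $t$. With $K=\lfloor1/\sigma\rfloor$, we prove that the exponent is $2N-1-\min(N,K)$ in every dimension, whenever $N\leq K^2$ and $1/\sigma$ is not an integer. The coefficient is found in closed form when $N\sigma<1$. At the diameters $1/K$ there is a critical dimension $4N-2$, above which the exponent is fractional. At fixed density in three dimensions, the exponent is governed by the densest packing of cylinders. Finally, the case of three disks is solved for all radii.

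\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Hard balls in a periodic box were the subject of the earliest molecular dynamics simulations~\cite{AW57}. Two balls are equivalent to a periodic Lorentz gas, and $N$ balls in dimension $d$ to a semidispersing billiard in dimension $d(N-1)$. The periodic boundary lets the balls pass one another for ever, so the probability $F(t)$ that there is no collision up to time $t$ has a power law tail.

Dettmann~\cite{D12} proposed a formula for such tails in terms of horizons, the families of collision-free orbits. N\'andori, Sz\'asz and Varj\'u~\cite{NSV14} proved it for semidispersing billiards in which some horizon of maximal dimension has positive volume. They also treated horizons of codimension one and zero volume, and the system of two balls. To use the formula one must first find the maximal horizons. For more than two balls the closest work is Sec.~6.1.2 of Ref.~\cite{D14}. There the decay $t^{-(N-1)}$ is predicted for $N\sigma<1$, and the coefficient is calculated for three disks. For larger disks, simulations suggested $t^{-3}$, and it was left open which horizons contribute. Collision-free lanes of disks also appear in Sim\'anyi's work on ergodicity~\cite{Simanyi03}.

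This paper treats any number of balls in any dimension, and goes well beyond the range $N\sigma<1$. Write $K=\lfloor1/\sigma\rfloor$. There are three main results.
\begin{itemize}
\item If $N\leq K^2$ and $\sigma\neq1/K$, then $F(t)\sim Ct^{-(2N-1-\min(N,K))}$ (Theorem~\ref{t:main}). In the plane this covers packing fractions up to $\pi/4$ for large $N$.
\item At $\sigma=1/K$ the maximal horizons can have zero volume and codimension greater than one, so that the asymptotic formula of Ref.~\cite{NSV14} does not determine the decay. We find it, with a transition at $d=4N-2$ (Theorem~\ref{t:crit}). This answers Open problem~1 of Ref.~\cite{D14} for a family of hard ball systems.
\item At fixed density the exponent is $dN$ minus a term of order $N^{1-1/d}$. For $d=3$ we find the coefficient of this term, at packing fractions up to $\pi/\sqrt{27}\approx0.605$ (Theorem~\ref{t:dense}).
\end{itemize}
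The order is by increasing difficulty of packing the balls, with three disks as a worked example in Sec.~\ref{s:three}. Cases that the proofs do not reach are marked as open problems. The last section gives some consequences.

\section{Preliminaries}
\subsection{Microscopic dynamics}
There are $N\geq2$ balls of unit mass and diameter $\sigma=2r\leq1/2$ in $\T^d=\R^d/\Z^d$, $d\geq2$. Thus $K\geq2$. A configuration $q\in\T^{dN}$ is {\bf admissible} if $|q_i-q_j|\geq\sigma$ for all $i\neq j$, with distance measured on the torus. The volume $Z$ of the set of admissible configurations is assumed positive. The total momentum is zero, so the velocity lies in
\[
E=\Big\{v\in(\R^d)^N:\sum_iv_i=0\Big\},\qquad n=\dim E=d(N-1).
\]
Choose $q$ uniformly among admissible configurations, and $v$ uniformly on the unit sphere of $E$. The {\bf free flight function} $F(t)$ is the probability that $q+sv$ is admissible for all $0\leq s\leq t$.

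We write $\omega_m$ and $S_{m-1}=m\omega_m$ for the volume and surface of the unit ball in $\R^m$, and $\|x\|$ for the distance from $x$ to the nearest integer. Constants $c,C>0$ may depend on $N,d,\sigma$ unless stated otherwise, and may change from line to line.

\subsection{Horizons}
Let $\Lambda=E\cap\Z^{dN}$. A subspace $U\subset E$ is rational if it is spanned by vectors of $\Lambda$. We write $P_U$ for the orthogonal projection onto $U$, and $V$ for the orthogonal complement of $U$ in $E$.

\begin{defn}
For rational $U$, let $B_U$ be the set of $q$ such that every point of $q+V$ is admissible. We call $U$ a constraint space if $B_U$ is not empty. The least dimension of a constraint space is denoted by $\kappa$.
\end{defn}

Thus $\kappa$ is the codimension of a maximal horizon in the sense of Ref.~\cite{D12}, and a horizon is called incipient if it has zero volume. The space $U=E$ is always a constraint space.

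For $\ell\in\R^d$, let $\ell^{ij}\in E$ be the vector with $\ell^{ij}\cdot v=\ell\cdot(v_i-v_j)$, and put
\[
U_{ij}=\{\ell\in\R^d:\ell^{ij}\in U\}.
\]
This is the orthogonal complement of the rational space $\{v_i-v_j:v\in V\}$. Hence $q\in B_U$ exactly when, for each pair, $q_i-q_j$ is at distance at least $\sigma$ from $U_{ij}^\perp+\Z^d$. In particular $U_{ij}\neq0$ for a constraint space. If $U_{ij}=\R\ell$ with $\ell$ a primitive integer vector, the condition on the pair is
\begin{equation}\label{e:pair}
\|\ell\cdot(q_i-q_j)\|\geq\sigma|\ell|.
\end{equation}
For $k<n$ define
\begin{equation}\label{e:Ck}
I_U={\rm vol}\{(q,w)\in\T^{dN}\times U:q+sw\in B_U\mbox{ for }0\leq s\leq1\},\qquad
C_k=\frac{S_{n-k-1}}{ZS_{n-1}}\sum_{\dim U=k}I_U .
\end{equation}
Note that $I_U>0$ if $B_U$ has an interior point.

\begin{prop}\label{p:tail}
If $\kappa=n$ then $F(t)=0$ for large $t$. If $\kappa<n$ then $t^\kappa F(t)\to C_\kappa<\infty$. For given $N$ and $d$, this limit is positive for all but finitely many $\sigma$.
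\end{prop}

When $C_\kappa>0$ this is a form of Theorem~1 of Ref.~\cite{NSV14}, with the coefficient of Ref.~\cite{D12}. We give a short proof by Weyl's method, because its intermediate steps are needed in Sec.~\ref{s:crit}.

\subsection{Long flights}
Call $(q,z)\in\T^{dN}\times E$ a {\bf flight} if $q+sz$ is admissible for $0\leq s\leq1$.

\begin{lem}\label{l:limit}
Every sequence of flights $(q^m,z^m)$ has a subsequence for which there are a rational space $U$, a point $q$ and a vector $w\in U$ with
\[
q^m\to q,\qquad P_Uz^m\to w,\qquad|\lambda\cdot z^m|\to\infty\quad(\lambda\in\Lambda\setminus U),
\]
and $q+sw\in B_U$ for $0\leq s\leq1$.
\end{lem}
\begin{proof}
By a diagonal argument, assume that $q^m$ converges and that each $\lambda\cdot z^m$ converges in $[-\infty,\infty]$. Let $U$ be the span of those $\lambda\in\Lambda$ with a finite limit. This gives the three limits.

Let $f$ be a continuous function on $\T^{dN}$, invariant under a common translation of the balls. Let $\bar f(q)$ be its average over the subtorus $q+V$. For $0\leq a<b\leq1$,
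\[
\int_a^bf(q^m+sz^m)\,ds\to\int_a^b\bar f(q+sw)\,ds.
\]
This is immediate for $f=e^{2\pi i\lambda\cdot q}$ with $\lambda\in\Lambda$, and follows in general by uniform approximation. Take $f=\sum_{i<j}(\sigma-|q_i-q_j|)_+$. The left side is zero, so $\bar f(q+sw)=0$ for all $s$ by continuity. Hence $q+sw\in B_U$.
\end{proof}

We call $U$ the limit space of the subsequence.

\begin{lem}\label{l:finite}
There are a number $M$ and a finite family $\mathcal U$ of constraint spaces such that every flight has $|P_Uz|\leq M$ for some $U\in\mathcal U$. If all limit spaces of sequences from a given set of flights have dimension at least $k$, the same holds for that set with a family of spaces of dimension at least $k$.
\end{lem}
\begin{proof}
Enumerate the constraint spaces in question. If the claim fails, then for each $m$ there is a flight with $|P_Uz^m|>m$ for each of the first $m$ of them. This contradicts Lemma~\ref{l:limit}.
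\end{proof}

It is convenient to let the speed vary. Let $\mu$ be Lebesgue measure on $\T^{dN}\times E$, and put
\[
\A_t=\{(q,v):|v|\leq1,\ (q,tv)\mbox{ is a flight}\},\qquad
\A_t(U,M)=\{(q,v)\in\A_t:|P_Uv|\leq M/t\}.
\]
Then $\mu(\A_t(U,M))=O(t^{-\dim U})$, and
\[
\mu(\A_t)=ZS_{n-1}t^{-n}\int_0^ts^{n-1}F(s)\,ds.
\]
Since $F$ is nonincreasing, $F(t)\leq C\mu(\A_t)$. Also, for $k<n$,
\begin{equation}\label{e:taub}
t^k\mu(\A_t)\to\omega_{n-k}I\quad\mbox{implies}\quad t^kF(t)\to\frac{S_{n-k-1}}{ZS_{n-1}}I.
\end{equation}
To see this, compare the integrals over $[t/\theta,t]$ and $[t,\theta t]$ with $F(t)$, and let $\theta\downarrow1$.

\begin{lem}\label{l:sum}
Let $k<n$ and $\Sigma_k=\omega_{n-k}\sum_{\dim U=k}I_U$. Then $\liminf t^k\mu(\A_t)\geq\Sigma_k$. If sets $\A_t'$ are covered by a fixed finite collection of the $\A_t(U,M)$ with $\dim U\geq k$, then $\limsup t^k\mu(\A'_t)\leq\Sigma_k$.
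\end{lem}
\begin{proof}
Let $\dim U=k$ and write $v=w/t+u$ with $w\in U$, $u\in V$. If $q+sw\in B_U$ for $0\leq s\leq1$, then $(q,tv)$ is a flight for every $t$ and $u$. Suppose this is not so. Almost every $u$ has $\lambda\cdot u\neq0$ for all $\lambda\in\Lambda\setminus U$. For such $u$, Lemma~\ref{l:limit} applied to $z^m=w+t_mu$ shows that $(q,tv)$ is not a flight for large $t$. By bounded convergence,
\[
t^k\mu(\A_t(U,M))\to\omega_{n-k}I_U(M),
\]
where $I_U(M)$ is $I_U$ with the restriction $|w|\leq M$. For distinct $U,U'$ of dimension $k$, the projection of $v$ onto $U+U'$ is $O(1/t)$ on $\A_t(U,M)\cap\A_t(U',M)$. This intersection therefore has measure $O(t^{-k-1})$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tail}]
If $\kappa=n$, Lemma~\ref{l:finite} bounds the length of every flight. Otherwise it gives $\mu(\A_t)=O(t^{-\kappa})$, and the limit follows from Lemma~\ref{l:sum} and Eq.~(\ref{e:taub}). The integer $\kappa$ is nondecreasing in $\sigma$. If it takes the same value at a larger diameter, then a point of $B_U$ for that diameter is an interior point for $\sigma$, so $C_\kappa>0$. This leaves at most one exceptional $\sigma$ for each value of $\kappa$.
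\end{proof}

\section{Layered horizons}\label{s:main}
\begin{thm}\label{t:main}
Let $d\geq2$ and $2\leq N\leq K^2$. Then
\begin{equation}\label{e:kappa}
\kappa=2N-1-\min(N,K).
\end{equation}
If $\sigma\neq1/K$ then $F(t)\sim C_\kappa t^{-\kappa}$ with $0<C_\kappa<\infty$. If $N\sigma<1$ then
\begin{equation}\label{e:coef}
F(t)\sim\frac{S_{n-N}}{2\sqrt N\,(N-1)!\,ZS_{n-1}\,t^{N-1}}
\sum_{\ell}\frac{(1-N\sigma|\ell|)_+^{2N-2}}{|\ell|^{N-1}},
\end{equation}
where the sum is over primitive vectors of $\Z^d$.
\end{thm}

For $N=3$, $d=2$ the numerical factor in Eq.~(\ref{e:coef}) is $1/(4\pi\sqrt3)$, in agreement with Ref.~\cite{D14}. Once the balls no longer fit in separate layers, the exponent rises by one each time the box loses room for a layer.

\subsection{Rigidity}
Different pairs of balls may avoid each other using different directions. The following lemma shows that this is costly. It adapts the notion of a parallel redrawing from rigidity theory~\cite{Whiteley96} to the figure formed by the velocities.

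\begin{lem}\label{l:rigid}
If $U$ is a constraint space with $\dim U\leq2N-4$, then some nonzero $\ell$ belongs to every $U_{ij}$.
\end{lem}
\begin{proof}
Choose a nonzero $\ell_{ij}\in U_{ij}$ for each pair. Choose a plane $\Pi\subset\R^d$ such that each $L_{ij}=\Pi\cap\ell_{ij}^\perp$ is a line, and two of these lines coincide only if the corresponding vectors are parallel. A generic plane has these properties. The space $V'=V\cap\Pi^N$ has dimension at least $2N-2-\dim U\geq2$, and $v_i-v_j\in L_{ij}$ for all $v\in V'$.

Fix a nonzero $v\in V'$, and suppose that the points $v_1,v_2,v_3$, say, are not collinear. Given $v'\in V'$, subtract a multiple of $v$ so that $v_1'=v_2'$. Then $v_3'-v_1'\in L_{13}\cap L_{23}=0$. Each remaining point $v_i$ lies off at least one of the three lines bounding the triangle. The same argument then gives $v'_i=v'_1$. Thus $v'=0$, so $\dim V'=1$, a contradiction.

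The points $v_i$ are therefore collinear, and not all equal. The pairs with $v_i\neq v_j$ all have the same line $L_{ij}$, so their vectors $\ell_{ij}$ are parallel to a single $\ell$. These pairs form a connected graph on all $N$ balls. Since $\ell^{ik}=\ell^{ij}+\ell^{jk}$, we have $\ell\in U_{ij}$ for every pair.
\end{proof}

\subsection{Counting layers}\label{s:layers}
Suppose that a constraint space has such a common vector $\ell$. The $U_{ij}$ are rational, so we can take $\ell$ to be a primitive integer vector. Join $i$ and $j$ if $\dim U_{ij}\geq2$, and call the components of this graph {\bf layers}. Let there be $p$ of them. Balls in different layers have $U_{ij}=\R\ell$.

The vectors $\ell^{ij}$ span a subspace of $U$ of dimension $N-1$. A spanning forest of the graph has $N-p$ edges. For each edge choose a nonzero $m\in U_{ij}$ orthogonal to $\ell$. The resulting vectors $m^{ij}$ are linearly independent, since a forest has no cycles, and they are orthogonal to the first subspace. So
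\begin{equation}\label{e:count}
\dim U\geq(N-1)+(N-p).
\end{equation}
Now take $q\in B_U$ and one ball from each layer. By Eq.~(\ref{e:pair}) the points $\ell\cdot q_i$ are at least $\sigma|\ell|$ apart on the unit circle. Hence
\begin{equation}\label{e:fit}
p\sigma|\ell|\leq1\qquad\mbox{if }p\geq2,
\end{equation}
and in all cases $p\leq\min(N,K)$. If there is no common vector, then $\dim U\geq2N-3$ by Lemma~\ref{l:rigid}. As $\min(N,K)\geq2$, we have shown for all $N$ that
\begin{equation}\label{e:lower}
\kappa\geq2N-1-\min(N,K).
\end{equation}

\subsection{Grid configurations}
Let $1\leq j\leq d$ and $K^{j-1}\leq N\leq K^j$. Place the balls at distinct points of the grid $(K^{-1}\Z/\Z)^j\times\{0\}$, in such a way that every value of the first $j-1$ coordinates occurs. Let $V$ consist of those $v\in E$ for which, for each $a\leq j$, the $a$th component of $v_i$ depends only on the first $a-1$ coordinates of $q_i$.

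For any two balls, the first coordinate in which they differ keeps a constant difference along $V$. They therefore stay at least $1/K\geq\sigma$ apart. Counting the conditions on each component gives
\begin{equation}\label{e:grid}
\kappa\leq\sum_{a=1}^j(N-K^{a-1}).
\end{equation}
The cases $j=1,2$, with Eq.~(\ref{e:lower}), prove Eq.~(\ref{e:kappa}). Note that $\kappa\leq2N-3<n$. If $\sigma<1/K$, the grid configuration is an interior point of $B_U$, and Proposition~\ref{p:tail} gives the asymptotics.

\subsection{Small balls}
Let $N\sigma<1$, so that $\kappa=N-1$. By Lemma~\ref{l:rigid} (or trivially if $N=2$), each constraint space of this dimension is the span of the $\ell^{ij}$ for one primitive vector $\ell$, unique up to sign.

The points $x_i=\ell\cdot q_i$ are independent and uniform on the circle. The set $B_U$ is the event that all $N$ gaps between them are at least $a=\sigma|\ell|$, and it has probability $(1-Na)_+^{N-1}$. Along $q+sw$ the gaps are affine functions of $s$, so the segment stays in $B_U$ exactly when the final gaps are also at least $a$. Taking $N-1$ of the final gaps as coordinates, this is a simplex of volume $(1-Na)_+^{N-1}/(N-1)!$. The Gram determinant of $\ell^{12},\ell^{23},\ldots,\ell^{N-1,N}$ is $N|\ell|^{2N-2}$. Thus
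\[
I_U=\frac{(1-N\sigma|\ell|)_+^{2N-2}}{\sqrt N\,(N-1)!\,|\ell|^{N-1}}.
\]
Summing over $\pm\ell$ gives Eq.~(\ref{e:coef}), and completes the proof of Theorem~\ref{t:main}.

\section{Incipient horizons}\label{s:crit}
When $\sigma=1/K$ and $N\geq K$, the $K$ layers exactly fill the box. Neighbouring layers must then overlap slightly, and a long flight requires the balls in them to keep missing each other. This becomes easier as the dimension grows.

\begin{thm}\label{t:crit}
Let $\sigma=1/K$ and $3\leq K\leq N\leq K(K-1)$, so that $\kappa=2N-1-K$.
\begin{itemize}
\item[(a)] If $d<4N-2$ then $F(t)\sim C_{\kappa+1}t^{-\kappa-1}$, with $0<C_{\kappa+1}<\infty$ given by Eq.~(\ref{e:Ck}).
\item[(b)] If $d=4N-2$ then $F(t)=O(t^{-\kappa-1}\ln t)$. If also $N\leq(K-1)(K-2)+2$, as is the case for $N=K$, then $F(t)\asymp t^{-\kappa-1}\ln t$.
\item[(c)] If $d>4N-2$ then $F(t)\asymp t^{-\kappa-4(N-1)/(d-2)}$.
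\end{itemize}
\end{thm}

Setting $N=K=2$ in these formulas gives the critical dimension $6$ and the exponent $(d+2)/(d-2)$ for touching scatterers, found in Refs.~\cite{D12,NSV14}.

We use the theorem of Bourgain, Golse and Wennberg~\cite{BGW98,GW00}. For $m\geq2$, choose a point uniformly in $\T^m$ and a velocity uniformly on the unit sphere. Let $\Phi_\rho(t)$ be the probability that the resulting straight line avoids a fixed ball of radius $\rho$ up to time $t$. Then, with constants depending only on $m$,
\begin{equation}\label{e:BGW}
\frac{c}{t\rho^{m-1}}\leq\Phi_\rho(t)\leq\frac{C}{t\rho^{m-1}}
\qquad\mbox{for small $\rho$ and }t>\rho^{1-m}.
\end{equation}
The upper bound extends to all $t>0$ because $\Phi_\rho\leq1$, and to all $\rho\leq1/2$ by monotonicity. Since $1/|u|$ is locally integrable on $\R^m$, it also holds when the velocity $u$ is uniform in a fixed cube. In this last form it holds for $m=1$ too, as avoidance then requires $|u|t\leq1$.

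\subsection{Overlap of the layers}
Take $M$ and $\mathcal U$ from Lemma~\ref{l:finite}. The spaces of dimension greater than $\kappa$ contribute $O(t^{-\kappa-1})$ to $\mu(\A_t)$.

Let $U\in\mathcal U$ have dimension $\kappa$. Since $\kappa\leq2N-4$, Sec.~\ref{s:layers} applies, and Eqs.~(\ref{e:count},\ref{e:fit}) show that there are exactly $K$ layers and that $|\ell|=1$. We may take $\ell$ to be the first coordinate vector, and write
\[
q_i=(x_i,y_i)\in\T\times\T^{d-1},\qquad v_i=(\xi_i,u_i)\in\R\times\R^{d-1}.
\]
Define the overlap of the flight $(q,tv)$ by
\[
h=\max\big(\sigma-\|x_i-x_j+s(\xi_i-\xi_j)\|\big),
\]
where the maximum is over $0\leq s\leq t$ and pairs in different layers.

\begin{lem}\label{l:overlap}
For $0<\epsilon\leq1$ and $t\geq1$,
\begin{align}
\mu\big(\A_t(U,M)\cap\{h\leq\epsilon\}\big)&\leq C\epsilon^{2N-2}t^{-\kappa},\label{e:o1}\\
\mu\big(\A_t(U,M)\cap\{\epsilon/2<h\leq\epsilon\}\big)&\leq C\epsilon^{2N-2}t^{-\kappa}\cdot t^{-1}\epsilon^{-(d-2)/2}.\label{e:o2}
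\end{align}
\end{lem}
\begin{proof}
Suppose that $h\leq\epsilon<\sigma/(4K)$. At any time, choose one ball from each layer. The $K$ gaps between their first coordinates are at least $\sigma-\epsilon$, and have sum $K\sigma$. So the first coordinates of balls in different layers differ by a multiple of $\sigma$, up to an error $K\epsilon$. Within a layer the error is at most $2K\epsilon$, by comparison with a third ball. By continuity the multiple does not change with time. Consequently
\begin{equation}\label{e:small}
\mbox{each $x_i-x_1$ lies in a fixed set of measure $O(\epsilon)$},\qquad|\xi_i-\xi_j|\leq C\epsilon/t.
\end{equation}
For $\epsilon\geq\sigma/(4K)$ these statements follow instead from $|P_Uv|\leq M/t$.

Regard $U$ as a space of linear functions of $v$. Complete the $N-1$ functions $\xi_i-\xi_1$ to a basis of $U$. The $N-K$ additional functions are $O(1/t)$. The measure is therefore at most $C\epsilon^{N-1}(\epsilon/t)^{N-1}t^{-(N-K)}$, which is Eq.~(\ref{e:o1}).

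Now suppose also that $h>\epsilon/2$. By Eq.~(\ref{e:small}) we can divide $[0,t]$ into a fixed number of equal intervals, on each of which the overlap of any pair varies by at most $\epsilon/4$. Some pair $i,j$ in different layers then has overlap at least $\epsilon/4$ throughout one interval. On that interval, admissibility requires
\[
|y_i-y_j+s(u_i-u_j)|^2\geq\sigma^2-(\sigma-\epsilon/4)^2\geq\sigma\epsilon/4.
\]
There are boundedly many choices of pair and interval, so fix one.

Since $U_{ij}=\R\ell$, the $d-1$ components of $u_i-u_j$ are linearly independent modulo $U$. Add them to the basis of $U$ and complete to a linear coordinate system on $E$. In these coordinates the unit ball lies in a fixed cube. Also $y_i-y_j$ is uniform, and independent of the velocities and the $x$ coordinates. The last condition therefore multiplies our bound by the probability of avoiding a ball of radius $\sqrt{\sigma\epsilon}/2$ in $\T^{d-1}$ for time $ct$. The upper bound in Eq.~(\ref{e:BGW}) gives Eq.~(\ref{e:o2}).
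\end{proof}

By Eq.~(\ref{e:o1}) the set $h\leq0$ has measure zero. Summing over $\epsilon=1,1/2,1/4,\ldots$ gives
\begin{equation}\label{e:dyadic}
\mu(\A_t)\leq Ct^{-\kappa-1}+Ct^{-\kappa}\sum_\epsilon\min\big(\epsilon^{2N-2},\,t^{-1}\epsilon^\beta\big),\qquad\beta=\frac{4N-2-d}{2}.
\end{equation}
If $\beta>0$ the sum is $O(1/t)$. Otherwise split it at $\epsilon=t^{-2/(d-2)}$, where the two expressions are equal. It is $O(t^{-1}\ln t)$ if $\beta=0$, and $O(t^{-4(N-1)/(d-2)})$ if $\beta<0$. This proves all the upper bounds.

\subsection{Below the critical dimension}
Let $\beta>0$ and fix $\epsilon$, a negative power of two. By Eq.~(\ref{e:o2}), the part of $\A_t(U,M)$ with $h\leq\epsilon$ has measure at most $C\epsilon^\beta t^{-\kappa-1}$.

Consider the flights with $|P_Uz|\leq M$ and $h>\epsilon$. Any limit space $U'$ of a sequence of them contains $U$. If $U'=U$, then the limiting segment $q+sw$ lies in $B_U$, and has overlap at most zero by Eq.~(\ref{e:pair}). But $h$ is a continuous function of $(q,P_Uz)$, so this is impossible. Thus $\dim U'\geq\kappa+1$.

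Apply the second part of Lemma~\ref{l:finite} to these flights, for each $U\in\mathcal U$ of dimension $\kappa$. Since $\kappa+1\leq2N-3<n$, Lemma~\ref{l:sum} gives
\[
\Sigma_{\kappa+1}\leq\liminf t^{\kappa+1}\mu(\A_t)\leq\limsup t^{\kappa+1}\mu(\A_t)\leq\Sigma_{\kappa+1}+C\epsilon^\beta.
\]
Here $\Sigma_{\kappa+1}$ is finite by Eq.~(\ref{e:dyadic}). Letting $\epsilon\to0$ and using Eq.~(\ref{e:taub}), we find $t^{\kappa+1}F(t)\to C_{\kappa+1}$.

To see that the limit is positive, divide the balls into $K-1$ nonempty groups of at most $K$. Give the balls of group $a$ distinct first coordinates close to $a/(K-1)$, and second coordinates that are distinct multiples of $1/K$. Let $V$ be defined by equality of all first components of velocity, and equality of the second components within each group. Its codimension is $2N-K=\kappa+1$. Different groups are more than $\sigma$ apart in the first coordinate. Balls of one group are more than $\sigma$ apart in the plane of the first two coordinates. These separations are constant along $V$, so we have an interior point of $B_U$. This proves (a).

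\subsection{At and above the critical dimension}
Divide the balls into $K$ nonempty layers, labelled $0,\ldots,K-1$, each of at most $K-1$ balls. Let $a_i$ be the layer of ball $i$, with $a_1=0$ and $a_2=K-1$. Fix $\delta>0$ with $4\delta<1/(K-1)-1/K$. For small $\epsilon$, let $\mathcal D_\epsilon$ be the set of $(q,v)$ satisfying the following conditions.
\begin{itemize}
\item For $i\neq1$, $\|x_i-x_1-a_i(\sigma+\epsilon)\|<\epsilon/8$ and $|\xi_i-\xi_1|<\epsilon/(8t)$.
\item Number the balls of each layer $b=0,1,\ldots$. Relative to ball $0$ of its layer, ball $b$ has second coordinate within $\delta$ of $b/(K-1)$, and second component of velocity less than $\delta/t$ in magnitude.
\item $2\leq|u_1-u_2|\leq3$.
\end{itemize}
The linear functions of $v$ that appear here are independent. Complete them to a coordinate system on $E$, and require the remaining coordinates to lie in $[0,1]$. Then
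\[
\mu(\mathcal D_\epsilon)\asymp\epsilon^{N-1}(\epsilon/t)^{N-1}t^{-(N-K)}=\epsilon^{2N-2}t^{-\kappa}.
\]
On all these sets $1\leq|v|\leq C$. So the points of $\bigcup_\epsilon\mathcal D_\epsilon$ that do not collide up to time $t$ have measure at most $CF(t)$.

Up to time $t$, balls in the same layer are kept apart by their second coordinates. Balls in different layers are kept apart by their first coordinates, except for pairs from layers $0$ and $K-1$. For such a pair the first coordinates stay at least $\sigma-K\epsilon$ apart. A collision thus requires the $y$ coordinates to come within
\[
\rho=\sqrt{2K\sigma\epsilon}=\sqrt{2\epsilon}
\]
of each other. The set $\mathcal D_\epsilon$ is invariant under a common translation of the $y$ coordinates of layer $K-1$. So for each such pair, $y_i-y_j$ is uniform given $v$.

The proportion of $\mathcal D_\epsilon$ that collides is therefore at most $C(\rho^{d-1}+t\rho^{d-2})$, by the volume swept out by a ball of radius $\rho$. This is less than $1/2$ if $\epsilon=ct^{-2/(d-2)}$ with $c$ small and $t$ large. Hence $F(t)\geq ct^{-\kappa-4(N-1)/(d-2)}$, which completes (c).

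For (b), the condition $N\leq(K-1)(K-2)+2$ lets us put a single ball in each of layers $0$ and $K-1$. Only balls $1$ and $2$ can then collide. By the lower bound in Eq.~(\ref{e:BGW}), a proportion at least $c/(t\rho^{d-2})$ of $\mathcal D_\epsilon$ survives, provided $\epsilon$ is small and $\epsilon\geq t^{-2/(d-2)}$. Since $\beta=0$, the surviving measure is at least $ct^{-\kappa-1}$. The sets $\mathcal D_\epsilon$ for different powers of two are disjoint, by the condition on $x_2-x_1$. There are at least $c\ln t$ of them in this range, which completes the proof of Theorem~\ref{t:crit}.

\begin{problem}
For $\sigma=1/K$, is the logarithm in (b) present for all $N\leq K(K-1)$? What is the decay when $K(K-1)<N\leq K^2$?
\end{problem}

\section{Three disks}\label{s:three}
Let $N=3$ and $d=2$. For $\sigma<1/3$, Eq.~(\ref{e:coef}) gives decay as $t^{-2}$. For $\sigma\geq1/2$, the relative position of two disks is confined between touching or overlapping scatterers during almost every flight. Some pair has relative speed bounded below, so $F(t)=0$ for large $t$.

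For $1/3\leq\sigma<1/2$, Theorems~\ref{t:main} and~\ref{t:crit} give $F(t)\sim C_3t^{-3}$. This proves the decay suggested by the simulations of Ref.~\cite{D14}, and we can now list every contribution to $C_3$. The space $V$ is a line, spanned by some $v$. Since $3\sigma\geq1$, Eq.~(\ref{e:pair}) shows that $I_U=0$ if the three velocities are distinct and collinear. It also shows that a direction $U_{ij}=\R\ell$ can contribute only if $2\sigma|\ell|<1$, which leaves $(1,0)$, $(0,1)$ and $(1,\pm1)$. There are two remaining cases.

\paragraph{Two lanes} Suppose $v_1=v_2$, with $U_{13}=U_{23}=\R\ell$. Put $L=|\ell|$ and $g=1/L-2\sigma$, so that $g\leq\sigma$. Let $p=(p_1,p_2)$ be the components of $q_1-q_2$ across and along the lanes, and let $\eta$ be the component of $q_3-q_2$ across them. Up to lattice translations, $B_U$ is given by $\eta,\eta-p_1\in[\sigma,\sigma+g]$ and $p\in D_L$, where
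\[
D_L=\Big\{p:|p_1|\leq g,\ \sqrt{\sigma^2-p_1^2}\leq p_2\leq L-\sqrt{\sigma^2-p_1^2}\Big\}.
\]
Since $g\leq\sigma$, disks 1 and 2 cannot overtake each other, except on a null set. For given $p$, the allowed $\eta$ form an interval of length $g-|p_1|$, and the conditions on $\eta$ are convex. The variables $(p,\eta)$ have density $L$, and their Gram determinant as functions on $U$ is $6$. Hence $I_U=LJ_L/\sqrt6$, with
\[
J_L=\iint_{[p,p']\subset D_L}(g-|p_1|)(g-|p_1'|)\,dp\,dp',
\]
taken to be zero if $g\leq0$. For each of $L=1,\sqrt2$ there are two directions and three choices of the lone disk.

\paragraph{Triangles} Otherwise the velocities form a triangle. It is determined up to scale by three distinct directions $\ell_{12},\ell_{23},\ell_{31}$. The three phases $\ell_{ij}\cdot(q_i-q_j)$ are independent and uniform. Each must start and finish in an interval of length $a=1-2\sigma$ (an axis direction) or $b=(1-2\sqrt2\sigma)_+$ (a diagonal). There are 12 ordered triples with one diagonal, each with Gram determinant $12$. There are 12 with two diagonals, each with Gram determinant $24$.

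\medskip
Since $S_0/S_3=1/\pi^2$, we obtain
\begin{equation}\label{e:three}
\lim_{t\to\infty}t^3F(t)=\frac{\sqrt6\,J_1+\sqrt{12}\,J_{\sqrt2}+\sqrt{12}\,a^4b^2+\sqrt6\,a^2b^4}{\pi^2Z}.
\end{equation}
The first two terms come from the lanes described in Ref.~\cite{D14}. The last two are new contributions, present for radii $1/6\leq r<\sqrt2/8$.

\section{Dense systems}\label{s:dense}
For $d\geq3$, a fixed density requires $N$ much larger than $K^2$. An exact formula for $\kappa$ would then involve packing problems, but the leading behaviour can still be found. Recall from Proposition~\ref{p:tail} that $\kappa$ is the decay exponent of $F$ for all but finitely many $\sigma$.

\begin{thm}\label{t:dense}
\begin{itemize}
\item[(a)] If $2\leq j\leq d$ and $K^{j-1}\leq N\leq K^j$, then
\[
K^{j-1}\leq jN-\kappa\leq A_dK^{j-1},
\]
where $A_d$ depends only on $d$.
\item[(b)] If $d=3$ and $2\leq N\leq2K^2\lfloor1/(\sqrt3\sigma)\rfloor$, then
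\[
\kappa=\max\Big(2N,\ 3N-\frac{2}{\sqrt3\,\sigma^2}\Big)+O(1/\sigma),
\]
with an absolute implied constant.
\end{itemize}
\end{thm}

\subsection{Packing of tubes}
The lower bound in (a) follows from Eq.~(\ref{e:grid}). For the upper bound we show that a large horizon contains many balls that move independently, and so sweep out disjoint tubes. The selection of a maximal independent family is modelled on the proof of the sunflower lemma~\cite{ER60}.

Let $U$ be a constraint space of dimension $\kappa$, and $q\in B_U$. We construct rational spaces $V=V_d\supset V_{d-1}\supset\cdots\supset V_0$, such that every map $v\mapsto v_i$ has rank at most $k$ on $V_k$.

Given $V_k$, let $R_i$ be the space of linear functions on $V_k$ spanned by the components of $v_i$. Its dimension is the rank of ball $i$. Choose a maximal set $X_k$ of balls of rank exactly $k$ for which $R_i\cap R_l=0$ whenever $i\neq l$. Put
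\[
V_{k-1}=\{v\in V_k:v_i=0\mbox{ for all }i\in X_k\}.
\]
This has codimension at most $k|X_k|$ in $V_k$. By maximality, every other ball $l$ of rank $k$ has $R_l\cap R_i\neq0$ for some $i\in X_k$. A function in this intersection vanishes on $V_{k-1}$, so the rank of $l$ drops, as required.

The balls of $X_k$ have rank zero from then on, so the sets $X_k$ are disjoint. For $1\leq m\leq d-1$, we have $\dim V_{m-1}\leq(m-1)(N-\sum_{k\geq m}|X_k|)$. Therefore
\begin{equation}\label{e:peel}
\dim V\leq(m-1)N+\sum_{k=m}^d(k-m+1)|X_k|.
\end{equation}

For $i\in X_k$, let $W_i=\{v_i:v\in V_k\}$. Let the tube $T_i\subset\T^d$ be the open $\sigma/2$ neighbourhood of $q_i+W_i$. For distinct $i,l\in X_k$, the condition $R_i\cap R_l=0$ means that $(v_i,v_l)$ takes every value in $W_i\times W_l$. Since $q+V$ is admissible, $T_i$ and $T_l$ are disjoint.

Choose $k$ coordinates onto which $W_i$ projects surjectively. Every slice of $\T^d$ obtained by fixing them meets $q_i+W_i$. So by Fubini's theorem,
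\begin{equation}\label{e:tube}
{\rm vol}\,T_i\geq\omega_{d-k}(\sigma/2)^{d-k},\qquad\mbox{hence}\qquad|X_k|\leq\frac{(2/\sigma)^{d-k}}{\omega_{d-k}}.
\end{equation}
Take $m=d-j+1$ in Eq.~(\ref{e:peel}), and use $\kappa=d(N-1)-\dim V$ and $1/\sigma<2K$. This gives $jN-\kappa\leq A_dK^{j-1}$, proving (a).

\subsection{Three dimensions}
Constants in this subsection are absolute. Eqs.~(\ref{e:peel},\ref{e:tube}) with $m=1$ give $\dim V\leq|X_1|+O(1/\sigma)$. For $i\in X_1$, the set $q_i+W_i$ is a closed geodesic of length at least one, which lifts to a family of parallel lines in $\R^3$.

Suppose that two of these lines are less than $\sigma$ apart. The plane through them projects to a two dimensional subtorus, each point of which is within $\sigma/2$ of the geodesic. The $\sigma$ neighbourhood of the geodesic then has volume at least $\sigma$, by the estimate in Eq.~(\ref{e:tube}) with $k=2$. This neighbourhood is covered by a bounded number of translates of $T_i$, so ${\rm vol}\,T_i\geq c\sigma$. There are thus only $O(1/\sigma)$ such balls.

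The tubes of the other balls of $X_1$ lift to a periodic packing of $\R^3$ by infinite circular cylinders of radius $\sigma/2$, not necessarily parallel. Bezdek and Kuperberg~\cite{BK90} proved that every packing of $\R^3$ by congruent infinite circular cylinders has density at most $\pi/\sqrt{12}$. Each tube has volume at least $\pi\sigma^2/4$, so there are at most $2/(\sqrt3\sigma^2)$ of them. Hence
\[
\kappa\geq3N-\frac{2}{\sqrt3\,\sigma^2}-O(1/\sigma).
\]
Eq.~(\ref{e:lower}) also gives $\kappa\geq2N-O(1/\sigma)$.

Conversely, take $2\lfloor1/(\sqrt3\sigma)\rfloor$ equally spaced rows in $\T^2$, each of $K$ equally spaced points, with alternate rows shifted by $1/(2K)$. These are
\[
H=2K\lfloor1/(\sqrt3\sigma)\rfloor=\frac{2}{\sqrt3\,\sigma^2}+O(1/\sigma)
\]
points at mutual distance at least $\sigma$. The vertical lane above each point holds up to $K$ balls. Since $N\leq KH$, we can place the balls so that exactly $\min(N,H)$ lanes are occupied. Each lane can slide vertically, independently of the others. So $\dim V\geq\min(N,H)-1$ for a maximal horizon, and
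\[
\kappa\leq3N-2-\min(N,H).
\]
This proves (b).

\begin{problem}
At fixed low density in dimension $d\geq4$, does $(dN-\kappa)\sigma^{d-1}$ converge, and is its limit given by the densest packing of balls in $\R^{d-1}$?
\end{problem}

\section{Applications}
We close with three consequences of the results above.

\paragraph{The small radius limit} The number of primitive vectors of length at most $R$ is asymptotic to $\omega_dR^d/\zeta(d)$. By partial summation, as $\sigma\to0$ the sum in Eq.~(\ref{e:coef}) is asymptotic to
\[
\frac{S_{d-1}}{\zeta(d)}\,\frac{{\rm B}(d-N+1,2N-1)}{(N\sigma)^{d-N+1}}\quad(N\leq d),\qquad\qquad
\frac{S_{d-1}}{\zeta(d)}\ln\frac1\sigma\quad(N=d+1),
\]
where ${\rm B}$ is the beta function. For $N>d+1$ it converges to $\sum_\ell|\ell|^{1-N}$. The leading term $(\sqrt3/\pi^2)\ln(1/r)$ found for three disks in Ref.~\cite{D14} is thus the borderline case $N=d+1$. With more balls the coefficient stays bounded, although the number of horizons diverges.

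\paragraph{Burnett coefficients} Let $\Delta(t)\in E$ be the displacement of the system under the full dynamics. It has mean zero by symmetry. As for the Lorentz gas~\cite{Sanders08}, free flights bound its moments from below: $\langle|\Delta|^{2m}\rangle\geq t^{2m}F(t)$. If all cumulants of order at most $2m$ were $O(t)$, this moment would be $O(t^m)$. Whenever $C_\kappa>0$, this is false for $m=\kappa+1$. So the diffusion and Burnett coefficients of order at most $2\kappa+2$ cannot all exist. The argument does not identify the first order at which they fail.

\paragraph{Molecular simulation} The free flight tail is an effect of the periodic boundary, and the theorems measure how it weakens as the system grows. At a fixed packing fraction $\phi$ and large $N$, its exponent is
\[
\kappa=2N-\sqrt{\frac{\pi N}{4\phi}}+O(1)\quad\Big(d=2,\ \phi<\frac\pi4\Big),\qquad
\kappa=3N-\frac{2}{\sqrt3}\Big(\frac{\pi N}{6\phi}\Big)^{2/3}+O(N^{1/3})\quad\Big(d=3,\ \phi<\frac{\pi}{\sqrt{27}}\Big).
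\]
The leading term corresponds to all the balls being nearly at rest relative to one another. The correction counts the lanes that can slide past each other.

\end{document}
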